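\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}

\begin{document}

\title[Oscillators with a decaying chirped-frequency excitation]{Bounded, phase-locked and drifting solutions of oscillators with a decaying chirped-frequency excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}\small
\noindent{\bf Abstract.} Strongly nonlinear oscillators are considered under a force whose amplitude decays and whose frequency grows like powers of time. For potential forces the growth of all solutions is described: the energy either converges or grows with one universal exponent, up to a logarithmic factor. Below a critical strength of the force all solutions are bounded. At the critical strength every unbounded solution is phase locked, and an explicit threshold for their existence is found. Above it there are unbounded solutions that are not locked to any resonance, and they attain the logarithmic factor. It is determined when the unbounded solutions have positive measure. For general polynomial forces, Sultanov's sufficient condition for stable phase locking is replaced by a sharp one, with the exact rate of convergence. The proofs rest on the almost monotonicity of the ratio of the two frequencies and on Lyapunov functions.
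\end{quote}

\section{Introduction}

This paper deals with the long-term behaviour of a strongly nonlinear oscillator under a decaying excitation of growing frequency. We ask when solutions with growing energy exist, when they are stable, and what all the other solutions do.

This class of systems was studied by Sultanov~\cite{S1}. He constructed phase-locked solutions with unbounded energy and gave sufficient conditions for their stability. He also observed numerically that the energy stays bounded when the phase drifts, and left such solutions for later study. In~\cite{S2} noise was added, and it was shown that locking is impossible if the excitation decays too fast. A related stability analysis for an asymptotically constant frequency is given in~\cite{S3}. These results concern the neighbourhood of one resonance, as do the constructions of growing solutions in models of autoresonance~\cite{Kal,Kis}.

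A solution that is not captured meets infinitely many resonances. In systems with a small parameter, the passage through one of them and the role of the area of the resonance zone are well understood~\cite{Hen,NVA,AKN}. Results on all solutions over an infinite time are known for periodic forces~\cite{Mor,DZ}, and on almost all solutions for quasi-periodic ones~\cite{Sch}. We know of no such results for the systems of~\cite{S1}.

The main theorem of~\cite{S1} is improved here in two directions. First, for potential forces we pass from one resonance to the whole phase plane. Every solution has either a convergent energy or an energy with a universal growth exponent (Theorem~\ref{Tgap}). The natural conjecture that every solution is bounded or phase locked is true up to and including a critical strength of the force (Theorem~\ref{Tthr}) and false beyond it (Theorem~\ref{Tdrift}). The unbounded solutions can have positive measure only if the area of the resonance zone does not tend to zero, and this condition is sharp (Theorem~\ref{Tmeas}). Second, in the full generality of~\cite{S1} we find the exact boundary of stability and the exact rate of convergence (Theorem~\ref{Tloc}).

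Section~\ref{sec1} describes the class of systems. In Section~\ref{sec2} the equations are averaged near a resonance and away from resonances. The global behaviour of solutions is established in Section~\ref{sec3}, and stability is treated in Section~\ref{sec4}. Section~\ref{secEX} contains examples. The cases that remain open are listed in the conclusion.

\section{Problem statement}\label{sec1}

Consider the system
\begin{gather}\label{sys}
\dot x=y+t^{-\alpha}f(x,y,S(t),t),\qquad \dot y=-U'(x)+t^{-\alpha}g(x,y,S(t),t),\qquad S(t)=st^{1+\beta},
\end{gather}
where $\alpha,\beta,s>0$ and $U$ is a polynomial with the leading term $x^{2h}/(2h)$, $h\geq2$. The functions $f$ and $g$ are polynomials in $(x,y)$ of degree at most $p$. Their degrees in $y$ are at most $l-1$ and $l$ respectively, and $0\leq l\leq p\leq 2h-1$. Their coefficients are smooth and $2\pi$-periodic in $S$, and have asymptotic expansions in the powers $t^{-k/q}$, $k=0,1,\dots$, which may be differentiated term by term. Put
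\begin{gather*}
\sigma=\beta\Big(l-1+\frac{p-1}{h-1}\Big)-\alpha,\qquad \mu=\frac{\beta-\sigma}{2},\qquad \vartheta=s(1+\beta).
\end{gather*}

Let $H=y^2/2+U(x)$. For large $E$ the level line $H=E$ is a periodic orbit of the limiting system, with frequency $\omega(E)\sim\omega_0E^{(h-1)/(2h)}$ and angle variable $\phi$. Along a solution of \eqref{sys} we write $E(t)=H(x(t),y(t))$ and introduce the \emph{frequency ratio}
\begin{gather*}
\xi(t)=\omega(E(t))/\dot S(t).
\end{gather*}
A solution is \emph{phase locked} at the ratio $\xi_0>0$ if $\xi(t)\to\xi_0$ and $\phi-\xi_0S$ is bounded. Then $E\sim(\xi_0\vartheta t^\beta/\omega_0)^{2h/(h-1)}$. A solution that is not locked at any ratio is called \emph{drifting}. Locking requires $\log E$ to grow at a rate of order $t^{-1}$, while the perturbation provides a rate $O(t^\sigma)$. Thus $\sigma=-1$ is the critical value.

In the whole class \eqref{sys} the energy may grow with any exponent for reasons unrelated to resonance. For instance, if $f=0$, $g=\gamma y$, $\gamma>0$ and $\alpha=1$, one averaging step shows that the action of large solutions is of order $t^\gamma$. The global results are therefore stated for the potential case $l=0$:
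\begin{gather}\label{pot}
\ddot x+U'(x)=t^{-\alpha}g(x,S(t),t).
\end{gather}
Here $\alpha$ and $\beta$ are arbitrary positive numbers, $\sigma=\beta(p-h)/(h-1)-\alpha$, and $\mu\geq\alpha/2$. We denote by $G(S)$ the limit as $t\to\infty$ of the coefficient of $x^p$ in $g$, and set
\begin{gather*}
\chi=\beta\,\frac{h+1}{h-1}-\mu .
\end{gather*}
The area of a resonance zone will be of order $t^\chi$. The basic example is
\begin{gather}\label{duf}
\ddot x-x+x^3=Bt^{-\alpha}\cos\big(st^{1+\beta}\big),\qquad B\neq0.
\end{gather}

Below, $c$, $C$ and $\delta$ are positive constants that may change from line to line. In Lemmas~\ref{Lfast}--\ref{Ldrift}, neither the constants nor the meaning of ``large $T$'' depend on the solution.

\section{Change of variables}\label{sec2}

In Sections~\ref{sec2}, \ref{sec3} and \ref{sec41} we consider equation \eqref{pot}. Unless stated otherwise, a prime on an unknown function means $d/dS$.

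\subsection{Action-angle variables}
Add a constant to $U$ so that $\min U=1$, and put $A=E^{1/(2h)}\geq1$. The function $H_A(X,Y)=A^{-2h}H(AX,A^hY)$ is a polynomial in $X,Y,1/A$, and the curve $H_A=1$ is a regular oval for small $1/A$. Hence there is $E_1$ such that for $E\geq E_1$ the action-angle variables $(J,\phi)$ satisfy
\begin{gather}\label{aa}
x=AX(\phi,1/A),\quad y=A^hY(\phi,1/A),\quad \omega=A^{h-1}\tilde\omega(1/A),\quad J=A^{h+1}\tilde J(1/A),
\end{gather}
where $X,Y,\tilde\omega,\tilde J$ are analytic, $\tilde\omega(0)=\omega_0>0$ and $\tilde J(0)>0$. We count $\phi$ from the right turning point. The functions $X_0=X(\cdot,0)$ and $Y_0=Y(\cdot,0)$ are then determined by
\begin{gather*}
\omega_0\partial_\phi X_0=Y_0,\qquad \omega_0\partial_\phi Y_0=-X_0^{2h-1},\qquad X_0(0)=(2h)^{1/(2h)},\qquad Y_0(0)=0.
\end{gather*}
We take $E_1$ so large that $\omega$ increases for $E\geq E_1$, and extend $\omega$ to a smooth positive increasing function on $[1,\infty)$. Then $\xi$ is always defined, and $\omega\asymp A^{h-1}$.

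Equation \eqref{pot} has the Hamiltonian $H+W$, where $W=-t^{-\alpha}\int_0^xg\,dx$. We have $|W|+|\partial_SW|+t|\partial_tW|\leq Ct^{-\alpha}H$. Fix $t_0$ so that $|W|\leq H/2$ for $t\geq t_0$. Then the derivative of $\log(H+W)$ along solutions is bounded on finite time intervals. So all solutions exist on $[t_0,\infty)$, and the flow preserves area. Sets of solutions are identified with the sets of their values at $t_0$.

Let $\Xi=\max\{\xi,1/\xi\}$. From \eqref{aa} and $\dot E=t^{-\alpha}gy$ we obtain, for $E\geq E_1$,
\begin{gather}
\label{phieq}
\phi'=\xi\big(1+O(t^{-\alpha})\big),\qquad \phi'=\xi+O(\Xi^2t^{-2\mu}),\\
\label{xieq}
\xi'=\frac{\xi\, t^{-2\mu}}{\vartheta}\Big(\Phi(\xi,\phi,S)-\beta t^{-1-\sigma}+O(\Xi^3t^{-\delta})\Big),
\end{gather}
where
\begin{gather*}
\Phi(\xi,\phi,S)=\frac{h-1}{2h}\Big(\frac{\xi\vartheta}{\omega_0}\Big)^{\frac{p-h}{h-1}}G(S)X_0^p(\phi)Y_0(\phi).
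\end{gather*}
Define the resonant force and its maximum by
\begin{gather}\label{F}
F_{\xi_0}(\theta)=\lim_{\Delta\to\infty}\frac1\Delta\int_{S_1}^{S_1+\Delta}\Phi(\xi_0,\theta+\xi_0S,S)\,dS,\qquad F^*(\xi_0)=\max_\theta F_{\xi_0}(\theta).
\end{gather}
Fourier expansion shows that the limit is uniform in $(\theta,S_1)$. Since $X_0^pY_0$ has zero mean, so does $F_{\xi_0}$, and $F_{\xi_0}\equiv0$ for irrational $\xi_0$. If $\xi_0=m/k$ in lowest terms, only the harmonics $e^{in(k\phi-mS)}$, $n\neq0$, contribute. Hence $F^*(m/k)\to0$ as $k+m\to\infty$. In particular, $F^*$ attains its maximum, and $F^*(\xi_0)\geq\beta$ for only finitely many $\xi_0$.

\subsection{Averaging near a resonance}
Let $\mathcal S^{-r}$ be the class of smooth functions of $(z,\zeta,\tau)$, periodic in $\zeta$, that remain $O(\tau^{-r})$ after any number of applications of $\partial_z$, $\partial_\zeta$ and $\tau\partial_\tau$, uniformly for bounded $z$. In this subsection $\zeta=\tau=S$.

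Let $\sigma\geq-1$. Put $\beta_\sigma=\beta$ if $\sigma=-1$, and $\beta_\sigma=0$ otherwise. Fix a rational $\xi_0>0$, let $J_*(t)$ be the action at which $\xi=\xi_0$, and set
\begin{gather*}
v=t^\mu\Big(\frac{J}{J_*}-1\Big),\quad \theta=\phi-\xi_0S,\quad Q=\frac{h-1}{h+1}\,\xi_0,\quad \Lambda(\theta)=\frac{h+1}{(h-1)\vartheta}\big(F_{\xi_0}(\theta)-\beta_\sigma\big).
\end{gather*}

\begin{Lem}\label{Lres}
For every $n$, on any rectangle in the $(v,\theta)$ plane and for large $t$, there is an area-preserving change of variables, $O(t^{-\mu})$-close to the identity, after which
\begin{gather*}
v'=-t^{-\mu}\partial_\theta\Theta+d(S)v+\mathcal S^{-n},\qquad \theta'=t^{-\mu}\partial_v\Theta+\mathcal S^{-n}.
\end{gather*}
Here $\Theta(v,\theta,\tau)$ does not depend on $\zeta$, and
\begin{gather*}
\Theta-\Theta_0\in\mathcal S^{-\delta},\qquad \Theta_0=\frac{Qv^2}{2}-\int_0^\theta\Lambda,\qquad d(S)=-\frac{\chi}{(1+\beta)S}+O(S^{-1-\delta}).
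\end{gather*}
\end{Lem}

\begin{proof}
Put $d=-(\log(J_*t^{-\mu}))'$, so that $v'=t^\mu(J'-J_*')/J_*+dv$. By \eqref{aa}, the vector field in the variables $(v,\theta)$ is
\begin{gather*}
t^{-\mu}\Big\{\Big(\frac{h+1}{(h-1)\vartheta}\big(\Phi(\xi_0,\theta+\xi_0\zeta,\zeta)-\beta_\sigma\big),\ Qv\Big)+\mathcal S^{-\delta}\Big\}.
\end{gather*}
It belongs to $\mathcal S^{-\kappa}$ with $\kappa=\mu/(1+\beta)\leq1/2$. Its divergence equals $d$, because the flow preserves $dJ\wedge d\phi=J_*t^{-\mu}dv\wedge d\theta$.

Suppose that the part of the field with zero mean in $\zeta$ lies in $\mathcal S^{-r}$. This part is divergence free, and so is its primitive in $\zeta$. Take the time-one map of the primitive as a change of variables. It preserves area, and hence the divergence. It removes the oscillating part and adds terms from $\mathcal S^{-r-\kappa}$. After finitely many steps the oscillating part is in $\mathcal S^{-n}$. The mean part still has divergence $d$, so it differs from $(dv,0)$ by a Hamiltonian field. This defines $\Theta$.
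\end{proof}

\subsection{Averaging away from resonances}
We estimate the change of the energy on $[T,2T]$ for small, large and intermediate $\xi$. The first lemma uses Neishtadt's scheme of exponential averaging~\cite{Nei}. We give the proof because the size of the factor in front of the exponential matters.

\begin{Lem}\label{Lfast}
There are $c,C>0$ with the following property. Let $T$ be large, $u=1/\xi(T)\geq C$, and $C(T^{-\alpha}+T^{1+\sigma}e^{-cu})\leq1/2$. Then
\begin{gather*}
\big|\log\big(E(t)/E(T)\big)\big|\leq C\big(T^{-\alpha}+T^{1+\sigma}e^{-cu}\big),\qquad T\leq t\leq2T.
\end{gather*}
\end{Lem}

\begin{proof}
Let $A=A(T)$, $x=AX$, $y=A^hY$ and $\lambda=t/T$. With $S$ as time, the Hamiltonian is $\eta(\lambda^{-\beta}H_A+w)$, where
\begin{gather*}
\eta=A^{h-1}/\dot S(T)\asymp1/u,\qquad w=O(\epsilon),\qquad \epsilon=T^{-\alpha}A^{p+1-2h}\leq T^{-\alpha}.
\end{gather*}
Also $\lambda'=O(T^{-1-\beta})$, and the sets $\{H_A\leq2\}$ lie in a fixed disc. Replace $g$ by a partial sum of its expansion, so long that the discarded part of the vector field is $O(\epsilon T^{-1-\beta})$. Then $w$ and $\lambda'$ are holomorphic in $(X,Y,\lambda)$ in a fixed complex neighbourhood of the product of this disc and $[1,2]$.

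We make $n=\lfloor\min\{c_1u,(1+\beta)\log T\}\rfloor$ steps, with $c_1$ small. Each step shrinks the neighbourhood by $c/n$. Suppose that after $i$ steps the Hamiltonian is $\eta(\lambda^{-\beta}H_A+\bar w_i+w_i)$, where $\bar w_i=O(\epsilon)$ does not depend on $S$ and $|w_i|\leq C\epsilon e^{-i}$. Move the mean of $w_i$ into $\bar w_i$. Then apply the time-one map of the Hamiltonian $\eta\int w_i\,dS$, with the sign that cancels $w_i$. By the Cauchy estimates this map moves points by $O(n\eta\sup|w_i|)=o(1/n)$. The new remainder satisfies
\begin{gather*}
\sup|w_{i+1}|\leq C\big(n\eta+n^2\eta\epsilon+nT^{-1-\beta}\big)\sup|w_i|\leq e^{-1}\sup|w_i|.
\end{gather*}
The three terms come from $H_A$, from $\bar w_i+w_i$, and from the dependence on $\lambda$. This completes the induction. The composition of all the maps is $O(\epsilon)$-close to the identity in $C^1$ on the real domain.

In the final variables the function $I=H_A+\lambda^\beta\bar w_n$ satisfies $I'=O(\epsilon T^{-1-\beta}+\eta\epsilon e^{-n})$. The interval of $S$ has length $O(T^{1+\beta})$. So, as long as $H_A\leq2$, the quantity $H_A=E(t)/E(T)$ differs from $1$ by $O(\epsilon+T^{1+\beta}\eta\epsilon e^{-n})$. If $n=\lfloor(1+\beta)\log T\rfloor$, this is $O(T^{-\alpha})$. Otherwise we use
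\begin{gather*}
T^{1+\beta}\eta\epsilon\asymp T^{1-\alpha}A^{p-h}\leq CT^{1+\sigma}u^2
\end{gather*}
and take $c=c_1/2$. The resulting bound keeps $H_A$ below $2$.
\end{proof}

\begin{Lem}\label{Lslow}
Let $\nu>0$. If $T$ is large and $\xi(T)\geq T^\nu$, then $\log(E(t)/E(T))=O(T^{-\alpha}+T^{-\nu})$ for $T\leq t\leq2T$.
\end{Lem}

\begin{proof}
We use adiabatic invariance to all orders (\cite{Len}, \cite[Section~6.4]{AKN}), in the following form. Suppose that a planar Hamiltonian depends on a slow time running at speed $\eta$ and has uniformly bounded derivatives of each order. Suppose that its frozen orbits in an annulus are closed and regular, with frequencies bounded away from zero. Then for every $n$ the frozen action differs by $O(\eta)$ from a function whose derivative along solutions is $O(\eta^n)$.

Scale $x,y$ as in Lemma~\ref{Lfast}, and use the time $A^{h-1}t$ and the slow time $\dot S(T)t$. The Hamiltonian is $H_A+O(T^{-\alpha})$ with all derivatives, and $\eta\asymp1/\xi(T)\leq T^{-\nu}$. The time interval has length $O(T^{1+\beta}/\eta)$. It remains to take $n\geq2+(1+\beta)/\nu$.
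\end{proof}

For the intermediate range put
\begin{gather*}
\bar\mu=\min\Big\{\mu,\frac{1+\beta}{2}\Big\},\qquad 0<\nu<\frac{\min\{\alpha,\beta,\bar\mu\}}{10},\qquad P=T^\nu,\qquad \varepsilon=T^{-\bar\mu}.
\end{gather*}
A number $\xi\in[P^{-1},P]$ is called \emph{resonant} if $|k\xi+m|\leq2P^3\varepsilon$ for some integers $k,m$ with $1\leq k\leq P$ and $|m|\leq P$.

\begin{Lem}\label{Lmid}
Let $T$ be large. If $\xi(t)$ lies in $[P^{-1},P]$ and is not resonant for $t\in(t_1,t_2)\subset[T,2T]$, then
\begin{gather*}
\log\big(\xi(t_2)/\xi(t_1)\big)=-\beta\log(t_2/t_1)+O(\varepsilon).
\end{gather*}
\end{Lem}

\begin{proof}
Let $j=J/J(t_1)$ and $\lambda=t/T$. It suffices to show that $j=1+O(\varepsilon)$ as long as $1/2\leq j\leq2$. With $S$ as time, the Hamiltonian is $K=K_0(j,\lambda)+w(j,\phi,S,\lambda)$, where $\partial_jK_0=\xi$. By \eqref{aa}, we have $K_0=O(P)$, $w=O(P^2\varepsilon^2)$ and $\lambda'=O(\varepsilon^2)$, with all derivatives. Let $\hat w$ be the Fourier sum of $w$ in $(\phi,S)$ of degree $\sqrt P$. Then $w-\hat w$ is $O(P^{-n})$ in $C^1$ for every $n$.

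Let $\mathcal O$ be the set of $(I,\lambda)$ near $[1/2,2]\times[1,2]$ such that $|k\xi(I,\lambda)+m|>P^3\varepsilon$ for all $1\leq k\leq P$, $|m|\leq P$. Consider trigonometric polynomials $\Sigma$ in $(\phi,S)$ of degree $O(\sqrt P)$ with coefficients defined on $\mathcal O$. We write $\Sigma\prec a$ if, for each $r$, the derivatives of order $r$ in $(I,\lambda)$ have Fourier coefficients with $\ell^1$ norm $O(a(P\varepsilon)^{-r})$. Let $\mathcal L$ invert $\partial_S+\xi\partial_\phi$ on the harmonics that depend on $\phi$ and annihilate the others. Bounds multiply under products. The operators $\partial_\phi$, $\partial_I$, $\partial_\lambda$ and $\mathcal L$ multiply a bound by $P$, $(P\varepsilon)^{-1}$, $(P\varepsilon)^{-1}$ and $(P^3\varepsilon)^{-1}$ respectively.

Fix $n$ with $P^{-n}T^{1+\beta}\leq\varepsilon$. Evaluating all coefficients at $j=I$, define
\begin{gather*}
\mathcal N(\Sigma)=\lambda'\partial_\lambda\Sigma+\sum_{r=2}^n\frac{\partial_j^rK_0}{r!}(\partial_\phi\Sigma)^r+\sum_{r=0}^n\frac{\partial_j^r\hat w}{r!}(\partial_\phi\Sigma)^r,\qquad \Sigma_0=0,\quad \Sigma_{r+1}=-\mathcal L\mathcal N(\Sigma_r).
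\end{gather*}
If $\Sigma,\tilde\Sigma\prec\varepsilon/P$ and $\Sigma-\tilde\Sigma\prec a$, then $\mathcal N(\Sigma)\prec P^2\varepsilon^2$ and $\mathcal N(\Sigma)-\mathcal N(\tilde\Sigma)\prec P^2\varepsilon a$. By induction, $\Sigma_r\prec\varepsilon/P$ and $\Sigma_{r+1}-\Sigma_r\prec\varepsilon P^{-1-r}$. Put $\Sigma=\Sigma_n$. Taylor's formula shows that the function
\begin{gather*}
\mathcal E=\partial_S\Sigma+\lambda'\partial_\lambda\Sigma+K(I+\partial_\phi\Sigma,\phi,S,\lambda)
\end{gather*}
satisfies $\partial_\phi\mathcal E=O(P^{-n})$.

Along the solution, every point $(I,\lambda)$ with $I-j=O(\varepsilon)$ lies in $\mathcal O$, since $k\xi$ changes only by $O(P^2\varepsilon)$. Moreover, $\partial_\phi\Sigma=O(\varepsilon)$ and $\partial_I\partial_\phi\Sigma=O(1/P)$. So the equation $j=I+\partial_\phi\Sigma(I,\phi,S,\lambda)$ defines a smooth function $I=j+O(\varepsilon)$. Differentiating it and using Hamilton's equations gives $(1+\partial_I\partial_\phi\Sigma)I'=-\partial_\phi\mathcal E$. Hence $I$ changes by $O(P^{-n}T^{1+\beta})=O(\varepsilon)$.
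\end{proof}

\section{Asymptotic regimes}\label{sec3}

\subsection{The frequency ratio}
Let $\mathcal B$ be the set of bounded solutions of \eqref{pot}, and let $(1+\sigma)_+=\max\{1+\sigma,0\}$.

\begin{Lem}\label{Ltrap}
There is $C_*>0$ such that, if $T$ is large and
\begin{gather}\label{trap}
1/\xi(T)>C_*\big(1+(1+\sigma)_+\log T\big),
\end{gather}
then $E(t)$ has a finite limit and $1/2<E(t)/E(T)<2$ for all $t\geq T$. The set $\mathcal B$ is open and nonempty.
\end{Lem}

\begin{proof}
Let $T_i=2^iT$ and $u_i=1/\xi(T_i)$. Suppose that \eqref{trap} holds at $T_i$, with $C_*$ large. Then $T_i^{1+\sigma}e^{-cu_i}\leq e^{-cu_i/2}$. By Lemma~\ref{Lfast}, the oscillation of $\log E$ on $[T_i,T_{i+1}]$ is at most $C(T_i^{-\alpha}+e^{-cu_i/2})$, which is small. Hence $u_{i+1}\geq2^{\beta/2}u_i$, and \eqref{trap} holds at $T_{i+1}$. The oscillations thus form a convergent series, whose sum is small for large $T$ and $C_*$.

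Condition \eqref{trap} is open. It holds if $E(T)=1$ and $T$ is large, and every bounded solution satisfies it for large $T$.
\end{proof}

The next lemma says that resonances can delay the decrease of $\xi$, but cannot reverse it.

\begin{Lem}\label{Ldrift}
For large $T$ there is a closed set $Z_T\subset[-\log2P,\log2P]$ of measure $O(P^6\varepsilon)$ with the following property. If $P^{-1}\leq\xi\leq P$ on $[t_1,t_2]\subset[T,2T]$, then
\begin{gather}\label{drift}
\log\frac{\xi(t_2)}{\xi(t_1)}\leq-\beta\int_{t_1}^{t_2}\mathbf 1\{\log\xi(t)\notin Z_T\}\,\frac{dt}{t}+CP^6\varepsilon .
\end{gather}
\end{Lem}

\begin{proof}
The logarithms of resonant numbers fill $O(P^2)$ intervals of length $O(P^4\varepsilon)$. Let $Z_T$ be the closed $P\varepsilon$-neighbourhood of their union. For a component $[a,b]$ of $Z_T$, call $[a+P\varepsilon,b-P\varepsilon]$ its core.

The two intervals between the core and the ends of the component contain no logarithms of resonant numbers. By Lemma~\ref{Lmid}, $\log\xi$ cannot cross either of them upwards. Therefore $\log\xi$ stays in $[a,b]$ between its first and last visits to the core, and changes there by at most $b-a$. These time intervals are disjoint for different components. Their complement in $[t_1,t_2]$ consists of $O(P^2)$ intervals to which Lemma~\ref{Lmid} applies, and it contains all the times at which $\log\xi\notin Z_T$. Summation gives \eqref{drift}.
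\end{proof}

\begin{Th}\label{Tgap}
There are $C,\delta,T_0>0$ such that every solution of \eqref{pot} satisfies
\begin{gather}\label{mono}
\log\xi(t_2)\leq\log\xi(t_1)+Ct_1^{-\delta},\qquad t_2\geq t_1\geq T_0.
\end{gather}
In particular, $\xi(t)$ tends to a finite limit $\xi_\infty\geq0$. Moreover, either $E(t)$ has a finite limit, or
\begin{gather}\label{gap}
c_1\Big(\frac{t^\beta}{\log t}\Big)^{\frac{2h}{h-1}}\leq E(t)\leq c_2\,t^{\frac{2h\beta}{h-1}}
\end{gather}
for all large $t$, with some $c_1,c_2>0$.
\end{Th}

\begin{proof}
Let $T=t_1$, and suppose that $\log\xi$ exceeds $\log\xi(T)+T^{-\nu/3}$ somewhere on $[T,2T]$. Then on some subinterval it rises by exactly $T^{-\nu/3}$ while staying between its end values. If $\xi<P^{-1}$ at the start of this subinterval, Lemma~\ref{Lfast} bounds the rise by $O(T^{-\alpha})$. If $\xi>P/e$ there, Lemma~\ref{Lslow} with the exponent $\nu/2$ bounds it by $O(T^{-\nu/2})$. In the remaining case Lemma~\ref{Ldrift} bounds it by $O(P^6\varepsilon)$. All three bounds are $o(T^{-\nu/3})$, a contradiction. Summing over dyadic intervals gives \eqref{mono}.

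The existence of $\xi_\infty$ and the upper bound in \eqref{gap} follow from \eqref{mono}. If $E$ has no finite limit, then \eqref{trap} fails for all large $T$, which is the lower bound.
\end{proof}

\subsection{Phase locking}
\begin{Lem}\label{Llock}
Let $\sigma\geq-1$ and $F^*(\xi_0)>\beta_\sigma$. Then some solution is phase locked at $\xi_0$. If $\chi\geq0$, such solutions contain a nonempty open set. If $\chi>0$, they contain an open set of infinite measure.
\end{Lem}

\begin{proof}
The number $\xi_0$ is rational, and we use Lemma~\ref{Lres}. The periodic function $\Lambda$ takes a positive value and has a nonpositive mean. So there are $\theta_1<\theta_2$ with $\Lambda(\theta_1)>0>\Lambda(\theta_2)$. On the rectangle $\Pi=[-v_0,v_0]\times[\theta_1,\theta_2]$, the minimum $m_0$ of $\Theta_0$ is less than its minimum $m_1$ on $\partial\Pi$. Along solutions in $\Pi$,
\begin{gather*}
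\Theta'=-\frac{\chi Qv^2}{(1+\beta)S}+O(S^{-1-\delta}).
\end{gather*}

Let $\chi\geq0$. A solution that lies in $\Pi\cap\{\Theta_0<(m_0+m_1)/2\}$ at a large time $T$ never reaches $\partial\Pi$, so it is locked. In the $(x,y)$ plane this open set has area of order $J_*(T)T^{-\mu}\asymp T^\chi$. Since the flow preserves area and $T$ is arbitrary, the last two claims follow.

Let $\chi<0$. Then the same argument works backwards in time. The solutions that are at a minimum point of $\Theta_0$ at times $T_i\to\infty$ stay in $\Pi$ on $[T,T_i]$, where $T$ is large and fixed. A limit of these solutions stays in $\Pi$ for all $t\geq T$.
\end{proof}

In the critical case, convergence of the frequency ratio will force the phase difference to be bounded. No nondegeneracy is needed for this.

\begin{Lem}\label{Lpend}
Let $\Lambda$ be a smooth $2\pi$-periodic function with a negative mean. If
\begin{gather*}
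d\theta/d\tau=v+o(1),\qquad dv/d\tau=\Lambda(\theta)+o(1),\qquad v=o(\tau)\qquad(\tau\to\infty),
\end{gather*}
then $\theta$ is bounded.
\end{Lem}

\begin{proof}
Write $\Lambda=-m+\partial_\theta\Lambda_1$, where $m>0$ and $\Lambda_1$ is periodic. Choose $v_0\geq\max|\Lambda_1|$ large. For $|v|\geq v_0$ and large $\tau$,
\begin{gather*}
\frac{d}{d\tau}\Big(v-\frac{\Lambda_1(\theta)}{v}\Big)=-m+o(1)+O(v^{-2})\leq-\frac m2 .
\end{gather*}
If $v<-v_0-2$ at a late time, then $v\leq C-m\tau/2$ from then on, contrary to $v=o(\tau)$. Also, $v$ cannot stay above $v_0$, and once it is below $v_0$ it never exceeds $v_0+2$. Thus $v$ is bounded.

The potential $V(\theta)=-\int_0^\theta\Lambda$ tends to $\pm\infty$ as $\theta\to\pm\infty$. Take a regular value of $V$, and let $\theta^*$ be its smallest preimage. Then $\partial_\theta V(\theta^*)>0$, and $V<V(\theta^*)$ to the left of $\theta^*$. By conservation of energy, every solution of $d^2\theta/d\tau^2=\Lambda(\theta)$ that passes through $\theta^*$ has unbounded velocity on $\mathbb R$.

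Suppose that $\theta(\tau_i)\in\theta^*+2\pi\mathbb Z$ for some $\tau_i\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of the shifts of $(v,\theta)$ by $\tau_i$ converges modulo $2\pi$ to such a solution with bounded velocity. This is impossible. So $\theta$ eventually avoids $\theta^*+2\pi\mathbb Z$.
\end{proof}

\begin{Th}\label{Tthr}
The following statements hold for equation \eqref{pot}.
\begin{itemize}
\item[(a)] If $\sigma<-1$, the energy of every solution has a finite limit.
\item[(b)] If $\sigma=-1$, every solution either has an energy with a finite limit or is phase locked at one of the finitely many ratios with $F^*(\xi_0)\geq\beta$. Each ratio with $F^*(\xi_0)>\beta$ carries a phase-locked solution. Thus unbounded solutions exist if $\max F^*>\beta$ and do not exist if $\max F^*<\beta$.
\item[(c)] If $\sigma>-1$, each ratio with $F_{\xi_0}\not\equiv0$ carries a phase-locked solution.
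\end{itemize}
\end{Th}

\begin{proof}
The existence statements are contained in Lemma~\ref{Llock}. Let $\sigma\leq-1$, and suppose that $E$ has no finite limit. By Lemma~\ref{Ltrap} and Theorem~\ref{Tgap}, $\xi\to\xi_0>0$. If $\sigma<-1$, then \eqref{xieq} gives $t\,d\log\xi/dt\to-\beta$, which is impossible. This proves (a).

Let $\sigma=-1$ and $\theta=\phi-\xi_0S$. Then $t^{2\mu}=S/s$, and \eqref{phieq}, \eqref{xieq} become
\begin{gather*}
\theta'=\xi-\xi_0+O(S^{-1}),\qquad \xi'=\frac{\xi_0}{(1+\beta)S}\big(\Phi(\xi_0,\theta+\xi_0S,S)-\beta+o(1)\big).
\end{gather*}
Suppose that $F^*(\xi_0)<\beta$. Fix $\Delta$ so large that all averages in \eqref{F} over intervals of length $\Delta$ are less than a constant smaller than $\beta$. Since $\theta'\to0$, the ratio $\xi$ decreases by at least $c/S_1$ on every late interval $[S_1,S_1+\Delta]$. This contradicts its convergence. Hence $F^*(\xi_0)\geq\beta$, and $\xi_0$ is rational.

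The function $\Phi_1(\theta,S)=\int_0^S(\Phi(\xi_0,\theta+\xi_0\zeta,\zeta)-F_{\xi_0}(\theta))\,d\zeta$ is therefore periodic in both variables. Put
\begin{gather*}
\tau=2\sqrt S,\qquad v=\sqrt S\,\Big(\xi-\xi_0-\frac{\xi_0\Phi_1(\theta,S)}{(1+\beta)S}\Big).
\end{gather*}
Then $v=o(\tau)$, and the hypotheses of Lemma~\ref{Lpend} hold with $\xi_0(F_{\xi_0}-\beta)/(1+\beta)$ in the role of $\Lambda$. So $\theta$ is bounded.
\end{proof}

\subsection{Unbounded drifting solutions}
For $\sigma>-1$, infinitely many resonances can hold a solution. We need a lower bound for their strength.

\begin{Lem}\label{Lfour}
Let $G$ be nonconstant. There are an integer $m\geq1$ and $C_0>0$ such that, for every large $n$, the interval $[n,C_0n]$ contains an integer $k$ with $F^*(m/k)\geq e^{-C_0k}$.
\end{Lem}

\begin{proof}
Write $X_0(i\tau)=\sum b_n\tau^{2n}$. The equation for $X_0$ shows that $b_0>1$, $b_n\geq0$ and
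\begin{gather*}
\omega_0^2(2n+2)(2n+1)b_{n+1}\geq\sum_{n_1+n_2+n_3=n}b_{n_1}b_{n_2}b_{n_3}.
\end{gather*}
The sum has $(n+1)(n+2)/2$ terms, so $b_n\geq(8\omega_0^2)^{-n}$ by induction. The Taylor coefficients of $X_0^{p+1}(i\tau)$ obey the same bound. Hence the Fourier coefficients $a_k$ of $X_0^{p+1}$ satisfy
\begin{gather*}
\sum_k|a_k|k^{2n}\geq(2n)!\,(8\omega_0^2)^{-n}\geq(c_1n)^{2n}.
\end{gather*}
By analyticity, $|a_k|\leq Ce^{-c|k|}$. If $C_1$ is large, the terms with $|k|\leq c_1n/2$ or $|k|\geq C_1n$ contribute only $O((c_1n/2)^{2n})$. Therefore $|a_k|\geq e^{-Cn}$ for some $k\in[c_1n/2,C_1n]$.

Choose $m\geq1$ such that the $m$th Fourier coefficient of $G$ is nonzero. Since $X_0^pY_0$ is a multiple of $\partial_\phi X_0^{p+1}$, the $k$th Fourier coefficient of $F_{m/k}$ has modulus at least $c|a_k|$. The maximum of a real function with zero mean is at least half the modulus of any of its Fourier coefficients.
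\end{proof}

The proof of the next theorem is a connectedness argument in the spirit of Wa\.zewski's method~\cite{Waz}.

\begin{Th}\label{Tdrift}
Let $\sigma>-1$ and let $G$ be nonconstant. Then equation \eqref{pot} has solutions with
\begin{gather}\label{logsol}
E(t)\asymp\Big(\frac{t^\beta}{\log t}\Big)^{\frac{2h}{h-1}},\qquad t\to\infty .
\end{gather}
They are unbounded and drifting, and they are dense in $\partial\mathcal B$. Thus both bounds in \eqref{gap} are attained.
\end{Th}

\begin{proof}
By Lemma~\ref{Lfour} and Theorem~\ref{Tthr}(c), phase-locked solutions exist. So $\mathcal B$ is a nonempty open proper subset of the plane. Let $z(r)$, $0\leq r\leq1$, be a segment with $z(r)\in\mathcal B$ for $r<1$ and $z(1)\notin\mathcal B$. The end points of such segments are dense in $\partial\mathcal B$. By Theorem~\ref{Tgap}, it suffices to prove that $\xi(t;1)=O(1/\log t)$, where the second argument denotes $r$.

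Fix a large $T_1$ such that $E(T_1;1)>2E_1$, and shorten the segment so that $E(T_1;r)>2E_1$ for all $r$. By Lemma~\ref{Ltrap}, a solution that reaches the level $2E_1$ after $T_1$ stays above $E_1$. Hence $\phi(t;r)$ has a continuous real lift on $[T_1,\infty)\times[0,1]$. By \eqref{phieq} and \eqref{mono}, we may assume that on this set
\begin{gather}\label{T1}
\tfrac34\xi\leq\phi'\leq2\xi,\qquad \xi(t_2)\leq\tfrac98\xi(t_1)\quad(t_2\geq t_1),\qquad |\phi|\leq CS .
\end{gather}

Take a large $k$ from Lemma~\ref{Lfour}. Put $\xi_0=m/k$, $\theta=\phi-\xi_0S$ and $T=e^{C_2k}$, where the constant $C_2\geq2$ is chosen below. We claim that
\begin{gather}\label{claim}
\xi(T;1)<3\xi_0 .
\end{gather}
Suppose not. Then \eqref{T1} gives $\phi'(t;1)\geq2\xi_0$ on $[T_1,T]$, so $\theta(T;1)\geq\xi_0S(T)-C$.

For $r<1$ we have $\phi=O(t)$, locally uniformly in $r$ by Lemma~\ref{Ltrap}. Hence $\bar\theta(r)=\max_{t\geq T_1}\theta(t;r)$ is finite and continuous on $[0,1)$. Moreover, $\bar\theta(0)=O(k^{1/\beta})$, while $\bar\theta(r)>\xi_0S(T)-C$ for $r$ near $1$. Let $\theta^*$ be a maximum point of $F_{\xi_0}$. By continuity there is $r<1$ with
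\begin{gather*}
\bar\theta(r)\in\theta^*+2\pi\mathbb Z,\qquad \bar\theta(r)\geq\xi_0S(T)/2 .
\end{gather*}
By \eqref{T1}, this maximum is attained at a time $t_1\geq\sqrt T$. In particular, $k\leq\log t_1$.

Put $S_1=S(t_1)$, $\epsilon=t_1^{-\mu}$ and $\Delta=\epsilon^{-1/2}$. Since $\theta'=0$ at $t_1$, \eqref{phieq} gives $\xi(t_1)-\xi_0=O(k^2\epsilon^2)$. On $[S_1,S_1+\Delta]$, equations \eqref{phieq} and \eqref{xieq} then give $\xi-\xi_0=O(k^2\epsilon^{3/2})$ and $\theta-\bar\theta(r)=O(k^2\epsilon)$. Substituting these bounds back and using $\sigma>-1$, we obtain
\begin{gather*}
\theta'=\xi-\xi_0+O(k^2\epsilon^2),\qquad \xi'=\frac{\xi_0\epsilon^2}{\vartheta}\Big(\Phi(\xi_0,\theta^*+\xi_0S,S)+O(t_1^{-\delta})\Big),
\end{gather*}
where $\delta$ and the constants do not depend on $k$ or $C_2$. The function $\Phi(\xi_0,\theta^*+\xi_0S,S)$ is $O(k^2)$ and has period $2\pi k$ and mean $F^*(\xi_0)$. Two integrations show that the increment of $\theta$ on $[S_1,S_1+\Delta]$ equals
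\begin{gather*}
\frac{\xi_0\epsilon^2\Delta^2}{2\vartheta}\Big(F^*(\xi_0)+O(t_1^{-\delta})\Big).
\end{gather*}
Here $F^*(\xi_0)\geq e^{-C_0k}$ and $t_1^{-\delta}\leq e^{-\delta C_2k/2}$. If $C_2>2C_0/\delta$ and $k$ is large, the increment is positive. This contradicts the maximality of $\theta(t_1;r)$ and proves \eqref{claim}.

For any large $t$, Lemma~\ref{Lfour} provides such a $k$ with $\log t/(C_0C_2)\leq k\leq\log t/C_2$. Then \eqref{T1} and \eqref{claim} give $\xi(t;1)\leq4m/k=O(1/\log t)$.
\end{proof}

\section{Stability of phase locking}\label{sec4}

\subsection{Potential perturbations}\label{sec41}
The main theorem of~\cite{S1} gives sufficient conditions for a family of solutions to be captured. For equation \eqref{pot} we can say when a set of positive measure grows at all.

\begin{Th}\label{Tmeas}
If $\chi<0$, almost every solution of \eqref{pot} is bounded. Suppose that $\sigma=-1$ and $\max F^*>\beta$, or that $\sigma>-1$ and $G$ is nonconstant. Then the following are equivalent:
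\begin{itemize}
\item[(a)] $\chi\geq0$;
\item[(b)] the unbounded solutions have positive measure;
\item[(c)] the phase-locked solutions contain a nonempty open set.
\end{itemize}
If in addition $\chi>0$, the phase-locked solutions have infinite measure.
\end{Th}

\begin{proof}
In view of Lemmas~\ref{Llock} and \ref{Lfour}, only the first statement needs a proof. By Theorem~\ref{Tthr}(a) we may assume that $\sigma\geq-1$, so $\bar\mu=\mu$. Take $\nu<|\chi|/10$.

For $t\in[T,2T]$ consider the set of points $(x,y)$ at which $\log\xi\in Z_T$. On it $J\leq CP^3T^{\chi+\mu}$ and $dJ\asymp J\,d\log\xi$. So its area is $O(T^{\chi+9\nu})$. The flow preserves area, and Fubini's theorem gives
\begin{gather*}
\sum_i\int_{2^i}^{2^{i+1}}\mathbf 1\{\log\xi(t)\in Z_{2^i}\}\,\frac{dt}{t}<\infty
\end{gather*}
for almost every solution, where the sum is over large $i$. Suppose that such a solution is unbounded. By \eqref{gap}, Lemma~\ref{Ldrift} applies to it on all late dyadic intervals. Summing \eqref{drift} gives $\log\xi(2^i)\leq C-\beta\log2^i$. Hence $E(2^i)$ is bounded, contrary to \eqref{gap}.
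\end{proof}

For $\sigma>-1$, even the implication (a)$\Rightarrow$(c) is outside the scope of the stability criteria of~\cite{S1,S2}. In the amplitude variables used there, the leading coefficient of the divergence is a multiple of $F_{\xi_0}$, so it vanishes at the equilibrium.

\subsection{General perturbations}
We first consider a model system for $z=(v,\theta)$, with a prime now meaning $d/d\tau$:
\begin{gather}\label{model}
z'=\tau^{-\kappa}\mathbf X(z,\tau)+\mathbf R(z,\tau),\qquad \mathbf X-(\Lambda(\theta),Qv)\in\mathcal S^{-\delta}.
\end{gather}
Here $0<\kappa<1$, $Q>0$, $\Lambda(\theta_0)=0$ and $\partial_\theta\Lambda(\theta_0)=-\lambda<0$. The remainder $\mathbf R$ and its first derivatives in $z$ are $O(\tau^{-n})$, where $n$ is large.

Let $z_0=(0,\theta_0)$. The implicit function theorem defines $z_{i+1}(\tau)$ near $z_0$ by $\mathbf X(z_{i+1},\tau)=\tau^\kappa z_i'$, and $z_{i+1}-z_i\in\mathcal S^{-\delta-i(1-\kappa)}$. Hence for large $i$ the function $z_*=z_i$ satisfies \eqref{model} up to $O(\tau^{-n})$. Put $\mathfrak d=\tau^{-\kappa}\operatorname{div}\mathbf X$, and assume that
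\begin{gather}\label{divas}
\mathfrak d(z_*(\tau),\tau)=\Gamma\tau^{-\varsigma}+O(\tau^{-\varsigma-\delta}),\qquad |\mathfrak d|+|\nabla_z\mathfrak d|=O(\tau^{-\varsigma_1})\ \text{ near }z_0,
\end{gather}
where $\kappa<\varsigma\leq1$ and $\varsigma_1\geq\kappa$.

\begin{Lem}\label{Lmodel}
Let \eqref{divas} hold.
\begin{itemize}
\item[(i)] If $\Gamma<0$ and $\varsigma<1$, then $z-z_*=O(\tau^{1-n})$ for an open set of solutions.
\item[(ii)] Let $\varsigma=1$, and let either $\Gamma<0$ and $\varsigma_1=1$, or $\Gamma=0$ and $\varsigma_1>1$. Then the solutions that start near $z_0$ at a late time stay near $z_0$ and satisfy $z-z_*=O(\tau^{\Gamma/2})$. On an open subset of them, $|z-z_*|\asymp\tau^{\Gamma/2}$.
\item[(iii)] If $\Gamma>0$ and $\varsigma_1=\varsigma$, then exactly one solution stays in a small neighbourhood of $z_0$ for all large $\tau$.
\end{itemize}
\end{Lem}

\begin{proof}
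The Lyapunov function is modelled on that of~\cite{S1}. Let $w=z-z_*=(w_1,w_2)$ and $\hat{\mathbf X}(w,\tau)=\mathbf X(z_*+w,\tau)-\mathbf X(z_*,\tau)$. Define
\begin{gather*}
\Theta=\int_0^{w_1}\hat{\mathbf X}_2(a,0,\tau)\,da-\int_0^{w_2}\hat{\mathbf X}_1(w_1,a,\tau)\,da,\qquad \Upsilon=\int_0^{w_2}\mathfrak d(z_*+(w_1,a),\tau)\,da .
\end{gather*}
Up to $O(\tau^{-n})$, the system reads $w_1'=-\tau^{-\kappa}\partial_{w_2}\Theta$, $w_2'=\tau^{-\kappa}\partial_{w_1}\Theta+\Upsilon$. We have
\begin{gather*}
\Theta=\tfrac12(Qw_1^2+\lambda w_2^2)+O(|w|^3+\tau^{-\delta}|w|^2),\qquad \partial_\tau\Theta=O(\tau^{-1-\delta}|w|^2),\\
\Upsilon=\Gamma\tau^{-\varsigma}w_2+O(\tau^{-\varsigma-\delta}|w|+\tau^{-\varsigma_1}|w|^2).
\end{gather*}
Put $V=\Theta+\frac12\Gamma\tau^{\kappa-\varsigma}w_1w_2$, so that $\rho=\sqrt V\asymp|w|$. The main term of $\Theta'$ is $\Gamma\tau^{-\varsigma}\lambda w_2^2$. The main term of $(w_1w_2)'$ is $\tau^{-\kappa}(Qw_1^2-\lambda w_2^2)$. Taking $\delta\leq\min\{\varsigma-\kappa,1-\kappa\}$, we obtain, for small $w\neq0$,
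\begin{gather}\label{rho}
\rho'=\frac\rho2\Big(\Gamma\tau^{-\varsigma}+O(\tau^{-\varsigma-\delta}+\tau^{-\varsigma_1}\rho)\Big)+O(\tau^{-n}).
\end{gather}

(i) In the region $\rho\leq\tau^{-2}$ we have $\rho'\leq\frac14\Gamma\tau^{-\varsigma}\rho+C\tau^{-n}$. Since $\varsigma<1$, this region is forward invariant for large $\tau$, and $\rho=O(\tau^{1-n})$ in it.

(ii) If $\Gamma<0$, then \eqref{rho} shows that a small disc $\rho\leq\rho_0$ is forward invariant and that $\rho=O(\tau^{\Gamma/4})$ in it. Thus in both cases the error in the brackets in \eqref{rho} is integrable. By Gronwall's inequality, a solution that starts close to $z_0$ stays close, and $\tau^{-\Gamma/2}\rho$ has a finite limit. The limit is positive if $\rho$ is close to a fixed small positive number at a sufficiently late initial time.

(iii) In a small disc $\rho'\geq\frac14\Gamma\tau^{-\varsigma}\rho-C\tau^{-n}$. Take $C_1$ large. If $\rho\geq C_1\tau^{1-n}$ at a late time, then $\rho'\geq\frac18\Gamma\tau^{-\varsigma}\rho$ from then on, and the solution leaves the disc. The region $\rho\leq C_1\tau^{1-n}$ is backward invariant, so by compactness some solution stays in it forever. The difference $w$ of two such solutions tends to zero and satisfies
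\begin{gather*}
w'=\tau^{-\kappa}D_z\mathbf X(z_*,\tau)w+O(\tau^{1-n}|w|).
\end{gather*}
By the computation above, the quadratic part of $V$ does not decrease along $w$. Hence $w=0$.
\end{proof}

We return to system \eqref{sys} under the assumptions of~\cite{S1}: $U(0)=0$, the numbers $q\alpha$ and $q\beta$ are integers between $1$ and $q$, and $-1\leq\sigma<\beta$. Fix a positive integer $\varkappa$, define $E_*(t)$ by $\omega(E_*)=\dot S/\varkappa$, and put
\begin{gather*}
E=E_*(1+t^{-\mu}r)^{2h},\qquad \phi=\frac S\varkappa+\theta,\qquad \tau=\frac{t^{1+\beta}}{1+\beta},\\
M=2\mu q(h-1),\qquad N=2(1+\beta)q(h-1)\geq2M .
\end{gather*}
We use the following normal form \cite[Section~3 and Theorem~1]{S1}. For every $n$ there is a change of variables $(R,\Psi)=(r,\theta)+O(\tau^{-M/N})$, valid for bounded $R$ and large $\tau$, after which
\begin{gather}\label{nf}
\begin{pmatrix}R'\\ \Psi'\end{pmatrix}=\sum_{K=0}^n\tau^{-\frac{M+K}{N}}\begin{pmatrix}\Lambda_K(R,\Psi)\\ \Omega_K(R,\Psi)\end{pmatrix}+O\big(\tau^{-\frac{M+n+1}{N}}\big).
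\end{gather}
For $K<M$, the function $\Lambda_K$ does not depend on $R$, and $\Omega_K=Q_KR$ with $Q_0>0$. The change of variables is a finite sum of smooth terms, so the estimate of the remainder also holds for its derivatives in $(R,\Psi)$.

As in~\cite{S1}, we assume that for some $L\leq\min\{N-M,2M-1\}$ and some $\varphi_0$,
\begin{gather}\label{H1}
\Lambda_K\equiv0\ \ (K<L),\qquad \Lambda_L(0,\varphi_0)=0,\qquad \partial_\Psi\Lambda_L(0,\varphi_0)<0 .
\end{gather}
Then \eqref{nf} has a formal power series solution tending to $(0,\varphi_0)$ \cite[Lemma~4]{S1}. Let $(\varrho_*,\varphi_*)$ be a long partial sum of it. Define
\begin{gather*}
\mathfrak d=\sum_{K=0}^n\tau^{-\frac{M+K}{N}}(\partial_R\Lambda_K+\partial_\Psi\Omega_K)+\frac{L}{2N\tau},\qquad \mathfrak d(\varrho_*,\varphi_*,\tau)=\Gamma\tau^{-\varsigma}+o(\tau^{-\varsigma}),
\end{gather*}
where either $\varsigma<1$ and $\Gamma\neq0$, or $\varsigma=1$. The further hypothesis of~\cite{S1} is that, for some $D$,
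\begin{gather}\label{H2}
\partial_R\Lambda_K+\partial_\Psi\Omega_K\equiv0\ \ (K<D),\qquad \gamma_D:=(\partial_R\Lambda_D+\partial_\Psi\Omega_D)(0,\varphi_0)\neq0 .
\end{gather}
Under \eqref{H2} we have $\varsigma=\min\{1,(M+D)/N\}$ and
\begin{gather*}
\Gamma=\begin{cases}\gamma_D,&M+D<N,\\ \gamma_D+L/(2N),&M+D=N,\\ L/(2N),&M+D>N.\end{cases}
\end{gather*}
The distance from the formal solution is measured by $\mathcal D(\tau)=\tau^{L/(2N)}|R-\varrho_*|+|\Psi-\varphi_*|$.

\begin{Th}\label{Tloc}
Let \eqref{H1} hold, and let $n$ be large. If $\varsigma<1$ and $\Gamma<0$, then \eqref{sys} has an open set of phase-locked solutions on which $\mathcal D$ decays faster than any prescribed power of $\tau$. Hypothesis \eqref{H2} is not needed for this. If \eqref{H2} holds, the following statements are also true.
\begin{itemize}
\item[(a)] If $M+D=N$ and $\Gamma<0$, there is an open set of phase-locked solutions with $\mathcal D=O(\tau^{\Gamma/2})$. On an open subset of it, $\mathcal D\asymp\tau^{\Gamma/2}$.
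\item[(b)] If $\Gamma>0$, exactly one solution has bounded $R$ and has $\Psi$ sufficiently close to $\varphi_0$ for all large $\tau$.
\item[(c)] If $M+D>N$ and $L=0$, the locking is stable but not asymptotically stable, whatever the sign of $\gamma_D$.
\end{itemize}
In particular, under \eqref{H2} and for $\Gamma\neq0$, an open set of solutions with $(R,\Psi)\to(0,\varphi_0)$ exists if and only if $\Gamma<0$.
\end{Th}

\begin{proof}
Put $v=\tau^{L/(2N)}R$ and $\kappa=(M+L/2)/N$. Since $L<2M\leq N$, we have $\kappa<2M/N\leq1$. By the structure of the terms with $K<M$, system \eqref{nf} in the variables $(v,\Psi)$ has the form \eqref{model} with $\Lambda=\Lambda_L(0,\cdot)$ and $Q=Q_0$. The divergence of its main part is $\mathfrak d$. The terms with $K<M$ do not contribute to it, so $\varsigma\geq2M/N>\kappa$, and \eqref{divas} holds with $\varsigma_1=2M/N$. Under \eqref{H2} one can take $\varsigma_1=\varsigma$, and in case (c) one can take $\varsigma_1>1$. Now apply Lemma~\ref{Lmodel}.

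For (b) it remains to check that $v$ is eventually small. For bounded $R$ we have $\Psi'=\tau^{-\kappa}(Q_0v(1+o(1))+o(1))$. We also have $|v'|\leq C\tau^{-\kappa}$, because $L\leq N-M$. So if $|v|\geq\eta$ at a late time, then $\Psi$ goes on to move by at least $c\eta^2$. This cannot happen if $\Psi$ stays close enough to $\varphi_0$.
\end{proof}

Theorem~2 of~\cite{S1} requires \eqref{H2} and $M+D\leq N$. For $M+D=N$ it requires $\gamma_D+L/N<0$ and gives any decay exponent smaller than $|\gamma_D+L/N|/2$. Theorem~\ref{Tloc} shows that the true boundary is $\gamma_D+L/(2N)=0$ and that the true exponent is $|\Gamma|/2$. Part (c) also shows that the instability stated in \cite[Lemma~7]{S1} for $\gamma_D>0$ does not extend to the case $M+D>N$, $L=0$.

\section{Examples}\label{secEX}

{\bf 1}. For the Duffing equation \eqref{duf} we have $\sigma=-\alpha-2\beta$ and $\chi=(3\beta-\alpha)/2$. Let ${\rm K}\approx1.8541$ be the complete elliptic integral of the first kind with modulus $1/\sqrt2$. Then
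\begin{gather*}
\omega_0=\frac{\pi}{\sqrt2\,{\rm K}},\qquad X_0(\phi)=\sqrt2\,{\rm cn}\frac{2{\rm K}\phi}{\pi}=\frac{2\pi}{{\rm K}}\sum_{k=1,3,5,\dots}\frac{\cos k\phi}{\cosh(k\pi/2)} .
\end{gather*}
Hence $F_{\xi_0}\equiv0$ unless $\xi_0=1/k$ with $k$ odd, and
\begin{gather*}
F_{1/k}(\theta)=-\beta\frac{B}{B_k}\sin k\theta,\qquad B_k=\frac{8\sqrt2\,{\rm K}^4\beta\vartheta^2}{\pi^4}\,\frac{\cosh(k\pi/2)}{k^3}.
\end{gather*}
The smallest of these numbers is $B_3\approx2.83\,\beta\vartheta^2$, while $B_1\approx3.44\,\beta\vartheta^2$. Theorems~\ref{Tgap}--\ref{Tmeas} give the following picture.
\begin{itemize}
\item If $\alpha+2\beta>1$, or if $\alpha+2\beta=1$ and $|B|<B_3$, the energy of every solution converges.
\item If $\alpha+2\beta=1$ and $|B|>B_3$, unbounded solutions exist. Each of them is locked at a ratio $1/k$ with $B_k\leq|B|$. They have positive measure if and only if $\beta\geq1/5$.
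\item If $\alpha+2\beta<1$, there are locked solutions for all odd $k$, and drifting solutions with $E\asymp(t^\beta/\log t)^4$. The unbounded solutions have positive measure if and only if $\alpha\leq3\beta$.
\end{itemize}
For the values $\alpha=\beta=1/3$, $s=3/4$ used in~\cite{S1}, we get $B_1\approx1.148$ and $B_3\approx0.943$. The existence of locked solutions for $|B|>B_k$ was shown there. We now see that there are no other unbounded solutions, and that the threshold of growth is set by the third resonance.

{\bf 2}. Consider the combined excitation
\begin{gather*}
\ddot x-x+x^3=t^{-1/2}(B+x)\cos\big(st^{5/4}\big).
\end{gather*}
Here $p=1$, $q=4$, $\sigma=-3/4$, $M=4$ and $N=10$. Take $\varkappa=1$. For $K<2M$ the coefficients of \eqref{nf} are obtained by direct averaging. The parametric term has zero average, since $x^2$ contains only even harmonics of $\phi$. Hence $L=2$, and $\Lambda_2$ is a positive multiple of $F_1-\beta$, with $F_1$ as in the first example. So \eqref{H1} holds for $|B|>B_1$.

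The flow preserves $\varpi\,dr\wedge d\theta$, where $\varpi=\partial_rJ\sim Ct^{1/4}(1+t^{-1/2}r)^2$. The divergence is therefore $-(\log\varpi)'$, and its average is $\tau^{-1}(-1/5+{\rm const}\cdot\Lambda_2)+o(\tau^{-1})$. Thus $D=6$ and $\gamma_D=-1/5$. Since $\gamma_D+L/N=0$, Theorem~2 of~\cite{S1} does not apply. However, $\Gamma=-1/10$. By Theorem~\ref{Tloc}(a), an open set of solutions is locked at the ratio $1$, and their oscillations about the formal solution decay like $t^{-1/16}$.

\section{Conclusion}

For potential perturbations, the ratio of the natural frequency to the driving frequency is almost monotone, and this determines the growth of every solution up to a logarithmic factor. Drifting solutions are bounded if $\sigma\leq-1$, but need not be bounded if $\sigma>-1$. The sign of $\chi$ decides whether growth can occur on a set of positive measure. For general perturbations, under the hypotheses of~\cite{S1}, the stability of phase locking is decided by the sign of $\Gamma$.

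Two borderline cases are not settled here: the existence of locked solutions when $\sigma=-1$ and $\max F^*=\beta$, and their stability when $M+D=N$ and $\Gamma=0$. We also do not know whether the unbounded drifting solutions have measure zero when $\sigma>-1$ and $\chi\geq0$.

\end{document}
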